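\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\had}{\operatorname{had}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Omt}{\widetilde\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}

\title{On Approximating the Hadwiger Number\\Below the Square-Root Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a randomized polynomial-time $O(n^{0.49})$-approximation algorithm for the largest clique minor of an $n$-vertex graph. This improves by a polynomial factor on the $O(\sqrt n)$ ratio obtained by Alon, Lingas, and Wahl\'en in 2007. It also improves on the ratio of about $n^{0.4999}$ that can be extracted from the recent polynomial bounds for the graph minor structure theorem.

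More generally, any polynomial-time algorithm that finds a $g\times g$ grid minor in graphs of treewidth $\Omega(g^\gamma)$, where $\gamma\geq6$, yields the ratio $n^{4\gamma/(8\gamma+1)}$ up to logarithmic factors.

Our algorithm does not use the structure theorem. It uses separators to list small subgraphs, many of which inherit a clique minor from the unknown optimum. It then extracts one crossing from each of several such subgraphs, and assembles these crossings along the side of a grid.
\end{abstract}

\section{Introduction}

The order of the largest clique minor controls the density of a graph, the size of its separators, and the performance of many algorithms. It is therefore natural to ask how large a clique minor can be found in polynomial time.

\begin{definition}
A \defn{model} of a graph $F$ in a graph $G$ assigns to each vertex of $F$ a connected set of vertices of $G$, called a \defn{branch set}. These sets must be pairwise disjoint, and the branch sets of adjacent vertices must be joined by an edge. The \defn{Hadwiger number} $\had(G)$ is the largest $h$ such that $G$ contains a $K_h$-model.
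\end{definition}

Throughout, $G$ is a simple input graph with $n$ vertices, and $\Ot$ and $\Omt$ hide powers of $\log n$. In 2007, Alon, Lingas, and Wahl\'en~\cite{ALW07} gave an $O(\sqrt n)$-approximation for the largest clique minor. Eppstein~\cite{Epp09} then showed that computing $\had(G)$ is NP-hard, and Wahl\'en~\cite{Wah09} ruled out a polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$. Eppstein pointed out the large gap between these bounds.

The exponent $\frac12$ has a simple explanation. Take a $\sqrt n\times\sqrt n$ grid and add both diagonals to every square. The Hadwiger number of this graph is $\Theta(\sqrt n)$, yet its density and its separators are within a constant factor of those of a planar grid. An algorithm that looks only at these quantities cannot tell the two graphs apart.

The only earlier way past this obstacle that we know of is the graph minor structure theorem. Gorsky, Seweryn, and Wiederrecht~\cite{GSW25} gave a randomized algorithm, polynomial in $n$ and $t$, that finds either a $K_t$-model or a structural decomposition with parameters $O(t^{2300})$. By a theorem of Joret and Wood~\cite{JW13}, such a decomposition certifies that $\had(G)=O(t^{2301})$. Combined with the density argument of~\cite{ALW07}, this gives a ratio of about $n^{0.4999}$. We have not seen this consequence stated, but we regard it as the bound to beat. Two questions suggest themselves:
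\begin{enumerate}
\item Can the exponent $\frac12$ be lowered by a substantially larger amount?
\item Can it be lowered at all without the structure theorem?
\end{enumerate}

We answer both questions affirmatively. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given an $n$-vertex graph $G$, outputs a model of a complete graph in $G$ whose order is $\Omega(\had(G)/n^{0.49})$ with high probability.
\end{theorem}

The saving in the exponent is about ninety times the previous one. We do not determine the best possible ratio, and a wide gap to the hardness results above remains. Table~\ref{tab:history} compares the bounds.

\subsection{Dependence on the Grid Theorem}

Our exponent depends on that of the excluded grid theorem, which we use as a black box.

\begin{definition}
A number $\gamma$ is a \defn{grid exponent} if there are a constant $C$ and a randomized polynomial-time algorithm that, given $g$ and a graph of treewidth at least $Cg^\gamma$, finds a model of the $g\times g$ grid with probability at least $\frac12$.
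\end{definition}

Chekuri and Chuzhoy~\cite{CC16} proved that every $\gamma>98$ is a grid exponent. By the recent sixth-power theorem of Hajiaghayi~\cite{Haj26}, so is every $\gamma>6$.

\begin{theorem}\label{thm:general}
Let $\gamma\geq6$ be a grid exponent. Then the largest clique minor can be approximated within a factor of $\Ot(n^{4\gamma/(8\gamma+1)})$ in randomized polynomial time.
\end{theorem}

Theorem~\ref{thm:main} is the case $\gamma=6.1$, since $24.4/49.8<0.49$.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
\textbf{Year}&\textbf{Ref.}&\textbf{Ratio}&\textbf{Exponent}\\
\midrule
2007&\cite{ALW07}&$O(n^{1/2})$&$0.5$\\
2025&implicit in \cite{GSW25}+\cite{JW13}&$\Ot(n^{1/2-1/9202})$&$0.4999$\\
\midrule
2026&\textbf{This paper}, using \cite{CC16}&$O(n^{1/2-1/1570+\varepsilon})$&$0.4994$\\
2026&\textbf{This paper}, using \cite{Haj26}&$O(n^{1/2-1/98+\varepsilon})$&$\mathbf{0.4898}$\\
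\bottomrule
\end{tabular}
\caption{Approximation ratios for the largest clique minor. Here $\varepsilon>0$ is any constant, and the last column is rounded. All rows but the first use randomization.}
\label{tab:history}
\end{table}

\subsection{Technical Overview}

Suppose that $G$ contains an unknown $K_h$-model with $h$ close to $\sqrt n$, and that we seek a $K_t$-model, where $t$ is a small power of $n$.

\paragraph{Divisions}
Unless a separator algorithm finds a $K_t$-model for us, we can cut $G$ into small pieces whose boundaries have total size far below $h^2$. The unknown model has $\binom h2$ adjacencies, so many pieces contain a dense minor. We call these pieces rich. We cannot recognize them, but we have a short list that contains them. The construction combines Frederickson's divisions~\cite{Fre87} with well-linked decompositions~\cite{Rac02,CKS05}.

\paragraph{Rooted Grids}
One large piece serves as a hub. We join it to many disjoint small pieces by a single-commodity flow, whose existence follows from the unknown model. Only then do we look for a grid in the hub, with many of the flow paths attached to its top row. The rooting argument follows the contraction method of Robertson and Seymour~\cite{RS95} and of Marx, Seymour, and Wollan~\cite{MSW17}. By giving up some of the roots, we keep the side of the required grid linear in their number.

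\paragraph{Crooked Transactions}
Crossings along the boundary of a grid do not force a large clique minor. Crossings around which many other paths can be routed do. The crooked transactions of Robertson and Seymour~\cite{RS90} supply such crossings, and can be found in polynomial time~\cite{GSW25}. If a piece fails to supply one, then it is not rich, so we remove it from the list and try again. Building a clique minor from many crossings is familiar from the flat wall theorem and the structure theorem~\cite{RS95,Chu15,KTW20}. Our contribution is the way of locating many disjoint ones.

\section{Finding a Clique Minor}\label{sec:main}

This section derives Theorem~\ref{thm:general} from five statements whose proofs are deferred to Sections~\ref{sec:divisions}--\ref{sec:crooked}.

Fix a grid exponent $\gamma\geq6$. Hidden constants may depend on $\gamma$, logarithms are binary, and $n$ is assumed to be sufficiently large. The word \defn{efficiently} means in randomized time polynomial in $n$, with failure probability at most $2^{-n}$. The integer $t$ always denotes the order of the clique minor that we seek.

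\begin{lemma}[\cite{Kos84,Tho84}; see \cite{ALW07} for the algorithm]\label{lem:density}
There is an integer function $\tau$ with $s\leq\tau(s)=O(s\log(2s))$ such that a $K_s$-model can be found efficiently in every nonempty simple graph $H$ with at least $\tau(s)|V(H)|$ edges.
\end{lemma}

Almost all of the work goes into the following theorem.

\begin{theorem}\label{thm:technical}
Let $x=n^{1/(8\gamma+1)}$ and $\lambda=\log^cn$, where $c$ is a sufficiently large constant. If $1\leq t\leq x$ and $\had(G)\geq\lambda tx^{4\gamma}$, then a $K_t$-model in $G$ can be found efficiently.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Run the algorithms of Lemma~\ref{lem:density} and Theorem~\ref{thm:technical} for every value of their parameters, stopping each at its time bound. Return the largest model found, or a single vertex if there is none.

Let $h=\had(G)$. If $h<\lambda x^{4\gamma}$, a single vertex is good enough. If $\lambda x^{4\gamma}\leq h\leq\lambda x^{4\gamma+1}$, then Theorem~\ref{thm:technical} applies with $t=\lfloor h/(\lambda x^{4\gamma})\rfloor$. If $h>\lambda x^{4\gamma+1}$, we use that $G$ has at least $\binom h2$ edges. Lemma~\ref{lem:density} then gives a model of order $\Omt(h^2/n)$, and $h^2/n\geq h/x^{4\gamma}$. In each case the ratio is $\Ot(x^{4\gamma})$.
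\end{proof}

\subsection{The Ingredients}

A \defn{separation} of a graph $H$ is a pair $(A,B)$ with $A\cup B=V(H)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \defn{separator} is $A\cap B$, and its \defn{order} is $|A\cap B|$. Set $\alpha=c_0/\log^2n$, where $c_0>0$ is a small constant fixed in Lemma~\ref{lem:sparse-cut}.

\begin{definition}
A set $T\subset V(H)$ is \defn{linked} in $H$ if every separation $(A,B)$ of $H$ satisfies
\[
|A\cap B|\geq\alpha\min\{|A\cap T|,|B\cap T|\}.
\]
\end{definition}

\begin{definition}
A \defn{$(b,S)$-division} of $H$ is a family of connected, edge-disjoint subgraphs with union $H$, called \defn{pieces}. Each piece $Y$ has a set $\partial Y\subset V(Y)$ of \defn{terminals}, which includes every vertex that $Y$ shares with another piece. We require that $Y$ has treewidth less than $b$, that $|\partial Y|\leq b$, that $\partial Y$ is linked in $Y$, and that $\sum_Y|\partial Y|\leq S$.
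\end{definition}

\begin{proposition}\label{prop:division}
Let $H$ be a subgraph of $G$, let $r\geq t^2\log^2n$, and let $1\leq\mu\leq\infty$. One can efficiently find either a $K_t$-model, or a set $U\subset V(H)$ and a $(b,S)$-division of $H-U$ with
\[
b=\Ot(t\sqrt r),\qquad S=\Ot(tn/\sqrt r),\qquad|U|\leq S/\mu,
\]
in which every piece has at most $r$ vertices and every vertex lies in at most $\mu$ pieces.
\end{proposition}

\begin{lemma}\label{lem:dense-piece}
Consider a $(b,S)$-division of $H$ and a $K_m$-model in $H$ with $m\geq8b$. Every piece meets at most $2b$ branch sets. Moreover, let $\mathcal E$ be a set of pieces with at most $m^2/8$ edges in total, and set $D=m^2/(8S)$. Then some piece $Y\notin\mathcal E$ has the following properties.
\begin{enumerate}
\item At least $D$ branch sets contain a terminal of $Y$.
\item If $\tau(s)\leq D$, then $Y$ has a $K_s$-model in which every branch set contains a terminal of $Y$.
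\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:rooted}
There is a constant $C_1$ with the following property. Let $H$ be a subgraph of $G$, let $k\geq t+1$, and let $T$ be linked in $H$ with $|T|\geq C_1k^\gamma/\alpha$. Given $Z\subset T$ with $|Z|=k$, one can efficiently find in $H$ a model of a grid with $t+1$ rows and at least $\alpha k/2$ columns, in which every branch set of the top row contains a vertex of $Z$.
\end{proposition}

\begin{definition}[\cite{RS90,KTW20}]
Let $\Omega$ be a cyclically ordered set of vertices of a graph. A \defn{transaction} is a family of vertex-disjoint paths between two disjoint intervals of $\Omega$, with no internal vertices in $\Omega$. It is \defn{crooked} if no path has its two ends consecutive in the cyclic order of all the ends.
\end{definition}

\begin{proposition}\label{prop:crooked}
There is an integer $\omega$ with $4t\leq\omega=O(t/\alpha)$ and the following property. Let $T$ be linked in a subgraph $Y$ of $G$, and suppose that $Y$ has a $K_\omega$-model in which every branch set meets $T$. Let $\Omega$ be a cyclically ordered set of $\omega$ vertices that is joined to $T$ by $\omega$ disjoint paths in $Y$. Then, given only $Y$ and $\Omega$, one can efficiently find a crooked transaction of $4t+1$ paths.
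\end{proposition}

We call a piece $Y$ \defn{rich} if it has a $K_\omega$-model in which every branch set meets $\partial Y$.

An \defn{arch} on a grid is an additional edge between two vertices of its top row. A set of arches is \defn{crooked} if it is a crooked transaction when the top row is ordered cyclically from left to right.

\begin{proposition}\label{prop:arches}
Consider a grid with $t+1$ rows and $4t^2$ disjoint intervals of its top row. Add, for each interval, a crooked set of $4t+1$ arches with all ends in that interval. Then a $K_t$-model in the resulting graph can be found efficiently.
\end{proposition}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Let $h=\had(G)$, and fix a $K_h$-model $\mathcal M$ for the analysis. The algorithm stops as soon as any subroutine returns a $K_t$-model. Set
\[
L=4\tau(t)\omega,\qquad q=2\lceil2L/\alpha\rceil=\Ot(t^2),\qquad k=q^2/2=\Ot(t^4),\qquad r=\lceil x^6\rceil.
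\]
We will repeatedly use that $t\leq x$, and that $x$ exceeds every fixed power of $\log n$.

\paragraph{Step 1: The hub.}
Apply Proposition~\ref{prop:division} to $G$ with piece size $x^{8\gamma}$ and $\mu=\infty$. This gives a $(b_1,S_1)$-division of all of $G$, with $b_1=\Ot(tx^{4\gamma})$ and $S_1=\Ot(tx^{4\gamma+1})$. If $c$ is large enough, then
\[
8b_1\leq h
\qquad\text{and}\qquad
\frac{h^2}{8S_1}\geq\lambda tx^{4\gamma-1}\geq\lambda t^{4\gamma}\geq\frac{C_1k^\gamma}\alpha.
\]
By Lemma~\ref{lem:dense-piece}, some piece $X$ has at least $C_1k^\gamma/\alpha$ terminals, and meets at least $x^{4\gamma-1}$ and at most $h/4$ branch sets of $\mathcal M$. The algorithm tries every piece as $X$, abandoning a choice if some step cannot be carried out. We analyze a choice with these properties.

\paragraph{Step 2: The small pieces.}
Apply Proposition~\ref{prop:division} to $G-V(X)$ with piece size $r$ and $\mu=x^{4\gamma+1}$. This gives a set $U$ and a $(b_2,S_2)$-division of $G-V(X)-U$, with
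\[
b_2=\Ot(x^4),\qquad S_2=\Ot(tx^{8\gamma-2}),\qquad|U|=\Ot(x^{4\gamma-2}).
\]
From now on, ``piece'' refers to this division. Initially every piece is \defn{available}. Rich pieces will remain available throughout.

\paragraph{Step 3: Joining pieces to the hub.}
A \defn{leg} is a path in $G-U$ whose first vertex, and no other vertex, lies in $X$. A family $\mathcal Y$ of pairwise vertex-disjoint pieces is \defn{feasible} if there are $q|\mathcal Y|$ disjoint legs, of which $q$ end in $\partial Y$ for each $Y\in\mathcal Y$. Legs may pass through pieces on their way. Feasibility can be tested with one maximum flow computation.

We claim that a feasible family $\mathcal Y$ with $|\mathcal Y|<4r$ can be extended to a larger feasible family by adding a rich piece.

Let $\mathcal E$ be the set of pieces that intersect a member of $\mathcal Y$. There are at most $4r(1+b_2\mu)$ of them, and each has at most $r^2$ edges. Their total number of edges is therefore $\Ot(x^{4\gamma+23})$, which is at most $h^2/32$ because $4\gamma\geq24$. Since $8rq=\Ot(x^8)$, the number of branch sets of $\mathcal M$ that avoid $V(X)\cup U$ is at least $3h/4-|U|\geq h/2+8rq$. Lemma~\ref{lem:dense-piece} applies to any $m\geq h/2$ of them, with
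\[
D\geq\frac{h^2}{32S_2}=\Omt(tx^2),
\qquad\text{so that}\qquad
D\geq\max\{2q,\tau(\omega)\}.
\]
It gives a rich piece outside $\mathcal E$ with $2q$ terminals in distinct branch sets. Set these $2q$ branch sets aside and repeat, $4r$ times in all. We obtain rich pieces $Y_1,\dots,Y_{4r}\notin\mathcal E$, not necessarily distinct, and sets $J_i\subset\partial Y_i$ of size $2q$. The $8rq$ vertices of $J=\bigcup_iJ_i$ lie in distinct branch sets, all of which avoid $V(X)\cup U$.

Call a subset of $V(G)\setminus(V(X)\cup U)$ \defn{independent} if it is the set of last vertices of a family of disjoint legs. These sets form a matroid, namely a gammoid~\cite{Per68}. Any set of fewer than $8rq$ vertices misses one of the branch sets that meet $J$. Since $x^{4\gamma-1}-|U|\geq8rq$, it also misses a branch set that meets $X$ and avoids $U$. These two branch sets are adjacent, so the set does not separate $X$ from $J$ in $G-U$. By Menger's theorem, $J$ is independent.

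Let $I$ be the set of last vertices of the legs witnessing that $\mathcal Y$ is feasible. Then $I$ is independent, disjoint from $J$, and of size less than $4rq$. By matroid augmentation, we can add more than $4rq$ elements of $J$ to $I$ and remain independent. At least $q$ of them belong to the same $J_i$. Hence $\mathcal Y\cup\{Y_i\}$ is feasible, which proves the claim.

Starting from the empty family, the algorithm adds any available piece that preserves feasibility, until it has $4r$ pieces. By the claim, it does not get stuck. Fix the corresponding $4rq$ legs.

\paragraph{Step 4: Sampling.}
Choose $q$ of the $4r$ pieces uniformly at random. One of their $q^2$ legs is \defn{spoiled} if it meets a chosen piece other than the one in which it ends. Each piece has at most $r$ vertices, and so meets at most $r$ legs. The expected number of spoiled legs is thus at most
\[
4r\cdot r\cdot\left(\frac q{4r}\right)^2=\frac{q^2}4.
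\]
With probability at least $\frac12$, at least $q^2/2=k$ legs of chosen pieces are unspoiled. Repeat until this happens, and keep $k$ such legs.

\paragraph{Step 5: The grid.}
Let $Z$ be the set of first vertices of these legs. Each has a neighbor outside $X$, so $Z\subset\partial X$. Proposition~\ref{prop:rooted} gives a grid model in $X$ with $t+1$ rows and at least $\alpha q^2/4\geq qL$ columns. Keep the first $qL$ columns, and for each of them keep one leg that starts in its top branch set. Divide the top row into $q$ intervals of length $L$, called \defn{blocks}.

Form a bipartite graph on the $q$ blocks and the $q$ chosen pieces, in which a block and a piece are adjacent if some leg joins them. It is a minor of $G$. If it has at least $2q\tau(t)$ edges, we finish by Lemma~\ref{lem:density}. Otherwise, call an edge \defn{heavy} if it represents at least $\omega$ legs. The other edges represent at most $2q\tau(t)\omega=qL/2$ legs, so the heavy edges represent at least $qL/2$. Each block and each piece has at most $q$ legs. A maximal matching of heavy edges therefore has size at least
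\[
\frac{qL/2}{2q}=\tau(t)\omega\geq4t^2.
\]

\paragraph{Step 6: The crossings.}
For each matched block and piece $Y$, take $\omega$ legs between them. Let $\Omega$ consist of their first vertices in $Y$, in the order given by the top row. After entering $Y$, a leg stays in $Y$ until it first reaches $\partial Y$. Hence $\Omega$ is joined to $\partial Y$ by $\omega$ disjoint paths in $Y$. Run the algorithm of Proposition~\ref{prop:crooked} on $Y$ and $\Omega$.

If it fails for some $Y$, then $Y$ is not rich. We make $Y$ unavailable and return to Step 3. This happens at most once for each piece, so the total running time is polynomial.

Otherwise, truncate the legs at $\Omega$. Each path of a transaction, together with the two legs at its ends, joins two top branch sets of one block. All the resulting paths are disjoint, and they meet $X$ only in their ends. Contracting them to arches gives a minor of $G$ to which Proposition~\ref{prop:arches} applies.
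\end{proof}

\section{Divisions}\label{sec:divisions}

Here we establish Proposition~\ref{prop:division} and Lemma~\ref{lem:dense-piece}. We need two known algorithms.

\begin{lemma}[\cite{PRS94}]\label{lem:separator}
There is $\sigma=O(t\sqrt{\log n})$ such that, in any graph with $m\leq n$ vertices, one can efficiently find either a $K_t$-model or a separation $(A,B)$ of order at most $\sigma\sqrt m$ with $|A\setminus B|,|B\setminus A|\leq2m/3$.
\end{lemma}

The next lemma is a form of the $O(\log n)$-approximation for sparsest vertex cuts.

\begin{lemma}[\cite{LR99,FHL08}]\label{lem:sparse-cut}
If $c_0$ is small enough, then, given a set $T$ in a graph with at most $n$ vertices, one can efficiently either certify that $T$ is linked, or find a separation $(A,B)$ with
\[
1\leq|A\cap T|\leq|B\cap T|
\qquad\text{and}\qquad
|A\cap B|\leq\frac{|A\cap T|}{8\log n}.
\]
\end{lemma}

A graph of treewidth $w$ has, for every vertex set $T$, a separation of order at most $w+1$ in which each side contains at least a third of $T$. This gives the following.

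\begin{observation}\label{obs:treewidth}
If $T$ is linked in a graph of treewidth $w$, then $|T|\leq3(w+1)/\alpha$.
\end{observation}

\begin{proof}[Proof of Proposition~\ref{prop:division}]
Begin with the single subgraph $H$ and no terminals. To \defn{split} a subgraph $Y$ along a separation $(A,B)$, replace it by $Y[A]$ and $Y[B]-E(Y[A])$. Both keep the old terminals that they contain, and both gain $A\cap B$ as terminals. We may assume that Lemma~\ref{lem:separator} never returns a $K_t$-model.

In the first phase, we use Lemma~\ref{lem:separator} to split subgraphs with more than $r$ vertices until none remain. Since $\sqrt r\geq12\sigma$, a subgraph with $m>r$ vertices is replaced by two with $m_1,m_2\in[m/4,3m/4]$ vertices, where $m\leq m_1+m_2\leq m+\sigma\sqrt m$. In particular, $\sqrt{m_1}+\sqrt{m_2}\geq1.3\sqrt m$. It follows by induction that the separators used within a subgraph with $m\geq r/4$ vertices have total size at most $20\sigma m/\sqrt r-10\sigma\sqrt m$. Thus the phase ends with at most $S_0=40\sigma n/\sqrt r$ terminals, counted with multiplicity.

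Now run Lemma~\ref{lem:separator} recursively inside each resulting subgraph, deleting the separator at each level, without changing our family. This certifies that each subgraph has treewidth at most $\sigma\sqrt r\sum_{i\geq0}(2/3)^{i/2}\leq6\sigma\sqrt r$.

In the second phase, we apply the following operations for as long as possible.
\begin{itemize}
\item Replace a disconnected subgraph by its components.
\item Split a subgraph $Y$ along a separation returned by Lemma~\ref{lem:sparse-cut} for $T=\partial Y$.
\item If a vertex lies in more than $\mu$ subgraphs, delete it from all of them and add it to $U$.
\end{itemize}
Give a subgraph with $m$ terminals the potential $\phi(m)=m(\log n+\log m)$, where $\phi(0)=0$. The total potential starts at no more than $2S_0\log n$, and the first operation does not increase it.

For the second operation, let $a=|A\cap\partial Y|$ and $s=|A\cap B|\leq a/(8\log n)$. The new numbers of terminals $m_1,m_2$ satisfy
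\[
a\leq m_1\leq\frac m2+s\leq\frac{2m}3,\qquad m_2=m-a+s\leq m,\qquad m_1+m_2\leq m+2s.
\]
Consequently,
\[
\phi(m_1)+\phi(m_2)
\leq(m+2s)(\log n+\log m)-m_1\log\tfrac32
\leq\phi(m)+4s\log n-\frac a2
\leq\phi(m).
\]
The third operation lowers the total potential by at least $\mu\log n$. Hence, with $S=2S_0$, there are always at most $S$ terminals in total, and $|U|\leq S/\mu$.

There are never more than $S+n$ nonempty subgraphs. The first two operations increase their number, and the third occurs at most $n$ times, so the phase takes polynomial time. At its end, every subgraph is connected and has a linked terminal set. By Observation~\ref{obs:treewidth}, we may take $b=\lceil3(6\sigma\sqrt r+1)/\alpha\rceil$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense-piece}]
Every edge of $H$ at a vertex of $V(Y)\setminus\partial Y$ belongs to $Y$. So the branch sets that meet $Y$ and avoid $\partial Y$ lie in $Y$ and form a clique model there. By the treewidth bound, there are at most $b$ of them. At most $b$ further branch sets meet $\partial Y$, which proves the first assertion.

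The branch sets that contain no terminal of any piece are pairwise adjacent, so they all lie in one piece. Hence there are at most $b\leq m/8$ of them, and we discard them. For each pair of remaining branch sets, mark one edge between them. This marks at least $m^2/4$ edges, of which at least $m^2/8$ lie in pieces outside $\mathcal E$.

A \defn{fragment} of a piece $Y$ is a component of $Y[B\cap V(Y)]$, where $B$ is a remaining branch set. Every fragment contains a terminal of $Y$, since otherwise it would be all of $B$, and $B$ would have been discarded. Let $F_Y$ be the graph on the fragments of $Y$ formed by the marked edges of $Y$. It is a simple minor of $Y$ with at most $|\partial Y|$ vertices.

These graphs have at most $S$ vertices in total. So, for some $Y\notin\mathcal E$, the graph $F_Y$ is nonempty and has at least $D|V(F_Y)|$ edges. Lemma~\ref{lem:density} gives the second property. For the first, take a fragment of degree at least $D$. Its neighbors lie in distinct branch sets, because only one edge was marked for each pair.
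\end{proof}

\section{Rooted Grids}\label{sec:grids}

We now turn to Proposition~\ref{prop:rooted}. We first find a grid that is well connected to $T$, and then attach it to $Z$.

Set $g=6k$. In a model of the $g\times g$ grid, a \defn{row} or \defn{column} means the union of the corresponding branch sets. A separation $(A,B)$ \defn{cuts off} a set $W$ if $W\subset A$ and some row lies in $B\setminus A$. The least order of such a separation can be found with one minimum cut computation for each row. Since every row meets every column, we have the following.

\begin{observation}\label{obs:rows}
If a separation $(A,B)$ of order less than $g$ cuts off some set, then every row and every column that misses $A\cap B$ lies in $B\setminus A$.
\end{observation}

We also use \defn{uncrossing}: the orders of $(A\cap P,B\cup Q)$ and $(A\cup P,B\cap Q)$ have the same sum as the orders of $(A,B)$ and $(P,Q)$.

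\subsection{A Grid in the Right Place}

\begin{lemma}\label{lem:delete}
Let $T$ be linked in $H$, and let a model of the $g\times g$ grid in $H$ be given. If some separation of order less than $2k$ cuts off $T$, then one can efficiently find a vertex $v\notin T$ such that $T$ is linked in $H-v$.
\end{lemma}

\begin{proof}
Let $(A,B)$ be such a separation. While some separation of order less than $2k$ cuts off $A\cup\{v\}$ for a vertex $v\notin A$, replace $(A,B)$ by it. When this process stops, choose any $v\in B\setminus A$.

Suppose that a separation $(P',Q')$ shows that $T$ is not linked in $H-v$. Let $(P,Q)=(P'\cup\{v\},Q'\cup\{v\})$. The two sides of $(A\cap P,B\cup Q)$ contain $P'\cap T$ and $Q'\cap T$, respectively. Since $T$ is linked in $H$, the order of this separation exceeds that of $(P',Q')$, and so is at least that of $(P,Q)$. By uncrossing, $(A\cup P,B\cap Q)$ has order less than $2k$. By symmetry, so does $(A\cup Q,B\cap P)$.

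The union of these two separators contains $A\cap B$ and $P\cap Q\cap B$. As $g>4k$, some row misses this union. By Observation~\ref{obs:rows} the row lies in $B\setminus A$, and since it is connected it lies in $Q\setminus P$ or in $P\setminus Q$. Thus one of the two separations cuts off $A\cup\{v\}$, a contradiction.
\end{proof}

\subsection{Attaching the Roots}

\begin{lemma}\label{lem:root}
Let $1\leq\kappa\leq k$ and $t+1\leq k$. Let $H$ be connected, let $Z\subset V(H)$, and let a model of the $g\times g$ grid in $H$ be given. Suppose that
\begin{equation}\label{eq:attached}
\text{no separation of order less than $\kappa$ cuts off $Z$.}
\end{equation}
Then one can efficiently find a model of a grid with $t+1$ rows and $\lceil\kappa/2\rceil$ columns in which every top branch set meets $Z$.
\end{lemma}

\begin{proof}
Enlarge the branch sets so that they cover $V(H)$. This preserves \eqref{eq:attached}. Then apply the following operations for as long as one of them preserves \eqref{eq:attached}.
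\begin{enumerate}
\item Contract an edge within a branch set, placing the new vertex in $Z$ if either end was in $Z$.
\item Delete an edge between two branch sets that are not neighbors in the grid.
\item Remove an element from the set $Z$.
\end{enumerate}
It suffices to find the desired model in the final graph, for which we keep the names $H$ and $Z$.

Call a separation \defn{tight} if it has order $\kappa$ and cuts off $Z$. By \eqref{eq:attached}, $Z$ contains some vertex $z$. Some separation of order less than $\kappa$ cuts off $Z\setminus\{z\}$, and adding $z$ to its first side gives a tight separation.

Next, every edge $uv$ of the kind considered in the first two operations has both ends in the first side of a tight separation. Indeed, contracting $uv$ creates a violation of \eqref{eq:attached} whose separator must contain the new vertex, and undoing the contraction makes this separation tight. Deleting $uv$ creates a violation $(A,B)$ in which, say, $u\in A\setminus B$ and $v\in B\setminus A$. Then $(A\cup\{v\},B)$ is tight. Whenever we add a vertex to a separator here, Observation~\ref{obs:rows} supplies a row on the far side.

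If $(A,B)$ and $(P,Q)$ are tight, then $(A\cap P,B\cup Q)$ has order at least $\kappa$ by \eqref{eq:attached}. By uncrossing and Observation~\ref{obs:rows}, $(A\cup P,B\cap Q)$ is tight as well. So there is one tight separation $(A,B)$ such that $A$ contains the ends of all the edges above. Consequently, every vertex of $B\setminus A$ is an entire branch set, and is adjacent only to the branch sets that neighbor it in the grid.

Call a row or column \defn{clean} if it misses $A\cap B$. Clean rows and columns lie in $B\setminus A$. By symmetry, assume that at least $\kappa/2$ vertices of $A\cap B$ lie in the upper half of the grid. The lower half has at least $3k-\kappa\geq\kappa+t+1$ clean rows. Let $R_1,\dots,R_{\kappa+t+1}$ be the first of them, from top to bottom.

There are $\kappa$ disjoint paths from $Z$ to $R_\kappa$, each meeting $R_\kappa$ only in its last vertex. Otherwise, by Menger's theorem, a set of fewer than $\kappa$ vertices separates $Z$ from $R_\kappa$. This set misses some column and some row. It then separates $Z$ from that column, and hence from that row, contrary to \eqref{eq:attached}.

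Each of these paths contains exactly one vertex of $A\cap B$. It lies in $A$ up to that vertex, and afterwards it moves through $B\setminus A$ along grid edges. Keep the at least $\kappa/2$ paths for which this vertex is in the upper half. Each of them meets all of $R_1,\dots,R_\kappa$, and has no vertex of $B\setminus A$ below $R_\kappa$.

Let $H_0$ be the union of these paths, the rows $R_1,\dots,R_\kappa$, and the parts of the clean columns from $R_1$ to $R_\kappa$. Let $\Pi$ be the set of vertices of $R_\kappa$ in clean columns. Any set of fewer than $\kappa/2$ vertices misses one of the paths, one of the rows, and one of the columns. Hence $H_0$ contains $\lceil\kappa/2\rceil$ disjoint paths from $Z$ to $\Pi$. Below $R_\kappa$, the clean rows and columns avoid $H_0$. Extend each path down its column through $R_{\kappa+1},\dots,R_{\kappa+t+1}$. These rows and the extended paths give the required model.
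\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rooted}]
If $C_1$ is large enough, Observation~\ref{obs:treewidth} allows us to find a $g\times g$ grid model efficiently in any subgraph of $H$ in which $T$ is linked. Find one in $H$. If Lemma~\ref{lem:delete} applies, delete the vertex that it returns and start again. After at most $n$ rounds, $T$ is still linked and no separation of order less than $2k$ cuts it off. Then $T$ and the grid lie in one component, and we discard the other components.

Let $\kappa=\lceil\alpha k\rceil$, and suppose that a separation $(A,B)$ of order less than $\kappa$ cuts off $Z$. Its order is less than $\alpha k$ and $|A\cap T|\geq k$, so $|B\cap T|<k$. Then $(A\cup T,B)$ has order less than $2k$, and it cuts off $T$ by Observation~\ref{obs:rows}. This is a contradiction. Hence \eqref{eq:attached} holds, and Lemma~\ref{lem:root} completes the proof.
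\end{proof}

\section{Crooked Transactions}\label{sec:crooked}

It remains to prove Propositions~\ref{prop:crooked} and~\ref{prop:arches}.

\subsection{Finding a Crooked Transaction}

We recall the obstruction to a crooked transaction~\cite{RS90,KTW20}. A \defn{cylindrical rendition} of $(Y,\Omega)$ writes $Y$ as a union of edge-disjoint subgraphs, called \defn{cells}, which are placed in internally disjoint subdisks of a disk. Cells share vertices only on the boundaries of their subdisks. The set $\Omega$ appears on the boundary of the whole disk in its given order. The vertices on all these boundaries are called \defn{nodes}. Every cell has at most three nodes, with the possible exception of one cell, the \defn{vortex}. The \defn{depth} is the largest size of a transaction in the vortex, with respect to the cyclic order of its nodes.

We use three known results.

\begin{lemma}[{\cite[Lemma~9.18]{GSW25}}, after \cite{RS90,KTW20}]\label{lem:rendition}
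Given $(Y,\Omega)$ and $p\geq4$, one can find, in time polynomial in $p$ and $|V(Y)|$, either a crooked transaction of $p$ paths or a cylindrical rendition of depth at most $12p+4$.
\end{lemma}

\begin{lemma}[\cite{RS90}]\label{lem:linear}
A vortex of depth at most $p\geq1$, with nodes $v_1,\dots,v_m$ in order, has a path decomposition with $m$ bags in which the $i$th bag contains $v_i$ and consecutive bags share $O(p)$ vertices.
\end{lemma}

\begin{lemma}[\cite{JW13}]\label{lem:vortex}
Let $F_0$ be a plane graph, and let $v_1,\dots,v_m$ appear in order around one of its faces. Let $F_1$ be a graph that shares exactly these vertices with $F_0$. Suppose that $F_1$ has a path decomposition with $m$ bags of size at most $p$, whose $i$th bag contains $v_i$. Then $\had(F_0\cup F_1)=O(p)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:crooked}]
Apply Lemma~\ref{lem:rendition} with $p=4t+1$. We show that it cannot return a rendition.

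Suppose that it does, and apply Lemma~\ref{lem:linear} to the vortex, if there is one. Let $W\supset\Omega$ consist of all nodes and all vertices that lie in two bags. A component of $Y-W$ lies in one bag, or in one cell with at most three nodes. Hence it has $O(t)$ neighbors. Form a graph $F$ from $Y[W]$ by making the neighborhood of each such component a clique. A clique on at most three nodes can be drawn inside its cell, and each bag contains $O(t)$ vertices of $W$. So Lemma~\ref{lem:vortex} applies to $F$. Altogether there is $d=O(t)$, depending only on $t$, that bounds both $\had(F)$ and the number of neighbors of each component of $Y-W$. We take $\omega=\max\{4t,\lceil3d/\alpha\rceil\}$.

If every branch set of the $K_\omega$-model met $W$, then their intersections with $W$ would form a $K_\omega$-model in $F$. Since $\omega>d$, some branch set therefore lies in a component $K$ of $Y-W$. Let $N$ be the neighborhood of $K$. Every branch set that avoids $N$ lies in $K$, so $K$ contains at least $\omega-d$ vertices of $T$. Also, at least $\omega-d$ of the disjoint paths from $\Omega$ to $T$ avoid $N$, and these end outside $K$. Since $T$ is linked, we get $d\geq|N|\geq\alpha(\omega-d)\geq2d$, a contradiction.
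\end{proof}

\subsection{Assembling the Clique}

We will use two patterns of arches with distinct ends. Each has a distinguished arch, whose ends lie in columns $u<v$.
\begin{itemize}
\item A \defn{jump} has $t$ further arches, whose left ends lie between $u$ and $v$.
\item A \defn{swap} has one further arch whose left end lies between $u$ and $v$, and $t$ further arches whose left ends lie to the left of $u$.
\end{itemize}
In both patterns, the right ends of all the further arches lie to the right of $v$.

\begin{lemma}\label{lem:patterns}
A crooked set of $4t+1$ arches contains a jump, a swap, or a mirror image of one of them.
\end{lemma}

\begin{proof}
At least one of the two cyclic intervals of the transaction does not wrap around the row. So, from left to right, the ends form three groups $A_1,B,A_2$, and every arch has exactly one end in $B$. After reflecting if necessary, $|A_1|\geq2t+1$. Let $v$ be the first end in $B$, and let $u$ be the other end of its arch.

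If $u\in A_2$, then this arch and $t$ arches from $A_1$ form a mirrored jump. Otherwise $u\in A_1$, and by crookedness $u$ is not the last end in $A_1$. If at least $t$ ends in $A_1$ lie to the right of $u$, we have a jump. If not, then at least $t$ lie to its left and at least one lies to its right, so we have a swap.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arches}]
By Lemma~\ref{lem:patterns}, and after reflecting the grid if necessary, either $t^2$ of the intervals contain a jump, or $t^2$ of them contain a swap.

Number the rows $0,1,\dots,t$ from the top. We grow $t$ disjoint connected sets, called \defn{tracks}, from left to right, starting along rows $1,\dots,t$. A track may be retired, after which it stops growing. Between patterns, the active tracks run along consecutive rows, and tracks in neighboring rows touch.

Given $j$ arches whose left ends all precede their right ends, we can \defn{lift} the top $j$ active tracks as follows. The $i$th track from the top follows its row to the column of the $i$th left end, climbs to row $0$, and takes that arch. The track that arrives at the first right end descends to the lowest of the $j$ vacated rows. The next one descends to the second lowest, and so on, and each then continues to the right. The tracks remain disjoint. The top $j$ tracks are permuted, and the others keep their rows.

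Suppose first that we have $t^2$ jumps. If the top track already touches every other active track, retire it. Otherwise, say that it does not touch the $(j+1)$st track. At the next jump, lift the top $j$ tracks using $j$ of the further arches. Give the top track a side branch that climbs column $u$, takes the distinguished arch, and descends column $v$ to the lowest vacated row. The lifted tracks leave the grid after column $u$ and before column $v$, and they return after column $v$. So the side branch meets no other track, and it touches the $(j+1)$st one. Each jump thus makes a new pair of tracks touch, and $\binom t2$ jumps suffice.

Suppose now that we have $t^2$ swaps. Let $\ell$ tracks be active, and call the top one the \defn{runner}. For $j=2,\dots,\ell$ in turn, the runner is in position $j-1$, and so it touches the track in position $j$. At the next swap, lift the top $j$ tracks using $j-2$ arches that start to the left of $u$, the distinguished arch, and the arch that starts between $u$ and $v$. The runner takes the distinguished arch, whose right end comes first, so it lands in position $j$. The tracks below it have not moved. In this way the runner touches every other active track. We then retire it and repeat with $\ell-1$ tracks. This uses $\binom t2$ swaps in total.

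In both cases, the tracks form a $K_t$-model.
\end{proof}

\end{document}
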